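\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\def\P{{\mathcal P}}
\def\T{{\mathcal T}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Eigenvalues of linearly recurrent Cantor systems]
{A short proof of the eigenvalue conditions for linearly recurrent
Cantor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bressaud, Durand and Maass characterized the measurable and the continuous
eigenvalues of a linearly recurrent Cantor system by the convergence of two
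series. We give a short, self-contained proof of their theorem. Its two main
steps are elementary estimates, one for convex polygons in the unit disc and
one for arcs of the circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T)$ be a minimal Cantor system with an invariant probability measure
$\mu$. The eigenfunctions of $T$ in $L^2(\mu)$ generate the Kronecker factor,
and the continuous ones generate the maximal equicontinuous factor. For
primitive substitution subshifts the two factors have the same eigenvalues
\cite{Ho}. In the larger class of {\it linearly recurrent systems} this can
fail \cite{BDM1}.

A linearly recurrent system is described by a nested sequence of clopen
Kakutani--Rokhlin (CKR) partitions in which the heights of the towers grow by
a bounded factor at each step. Cortez, Durand, Host and Maass \cite{CDHM}
found a necessary condition on these heights for $\lambda$ to be an
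eigenvalue, and a sufficient one for it to be a continuous eigenvalue.
Bressaud, Durand and Maass \cite{BDM1} proved both converses. Our purpose is to
give a simpler proof of the resulting theorem.

To state it, let $\vvert x\vvert$ be the distance from $x\in\RR$ to $\ZZ$, and
for a real vector $V=(v_j)$ let $\vvert V\vvert=\max_j\vvert v_j\vvert$. If
$(M(n);n\geq 1)$ are the matrices of the partitions, put $H(1)=M(1)$ and
$P(n)=M(n)\cdots M(2)$. Then $P(n)H(1)$ is the vector of heights at level $n$.

\begin{theo}[\cite{CDHM,BDM1}]
\label{main}
Consider a linearly recurrent Cantor system $(X,T)$, given by CKR partitions
with matrices $(M(n);n\geq 1)$, and its unique invariant probability measure
$\mu$. For $\alpha\in\RR$ and $\lambda=\exp(2i\pi\alpha)$ the following hold.
\begin{enumerate}
\item
$\lambda$ is an eigenvalue with respect to $\mu$ if and only if
$$\sum_{n\geq 2}\vvert\alpha P(n)H(1)\vvert^2<\infty .$$
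\item
$\lambda$ is a continuous eigenvalue if and only if
$$\sum_{n\geq 2}\vvert\alpha P(n)H(1)\vvert<\infty .$$
\end{enumerate}
\end{theo}

The hardest implication is sufficiency in (1). The proof in \cite{BDM1} lifts
the vectors $\alpha P(n)H(1)$ modulo $1$ to the orbit of one real vector. It
shows that the towers containing a random point form an exponentially mixing
Markov chain. It then sums a random series by splitting it into an orthogonal
part and a weakly correlated part. We replace these steps by one observation
(Proposition \ref{polygon}). The averages of a suitable phase over the towers
of level $n$ span a polygon in the unit disc. Passing to level $n+1$ consists
of small rotations, which preserve the modulus, and of averaging, which
decreases it only to second order. So the polygon stays away from $0$, and a
weak limit gives the eigenfunction.

The ingredients of this observation have precedents. The recursion for the
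averages is a normalized form of the recursion for twisted Birkhoff sums
\cite{BS}. Normalized exponential sums are used to detect eigenvalues in
\cite{CN} for rank one and in \cite{DFM} for finite rank. Our bound on the
diameter of the polygon is Doeblin's contraction argument (see \cite{Se}),
which also underlies the mixing used in \cite{BDM1}.

Necessity in (2) is proved in \cite{BDM1}, and for more general systems in
\cite{BDM2,DFM}, by sorting the terms of the series according to sign and to
the residue class of $n$, and then constructing two points with prescribed
itineraries. Here it follows from one telescoping inequality (Proposition
\ref{arcs}).

The other two implications come from \cite{CDHM}, and we prove them as well.
For sufficiency in (2) we repeat the argument given there. For necessity in
(1) we start, as \cite{CDHM} does, from the orthogonality of the increments of
conditional expectations, and we conclude by computing one integral in two
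ways. Beyond general topology and Hilbert space geometry, no outside result is
used. For extensions of parts of Theorem \ref{main} to $S$-adic subshifts, see
\cite{BCY,BCE}.

\section{Definitions and background}

\subsection{Dynamical systems}

A {\it minimal Cantor system} $(X,T)$ consists of a Cantor space $X$ and a
homeomorphism $T$ of $X$ all of whose orbits are dense. Let $\mu$ be an
invariant Borel probability measure. Since every orbit is infinite, $\mu$ gives
no mass to points. We call $\lambda$ an {\it eigenvalue} with respect to $\mu$
when $f\circ T=\lambda f$ has a nonzero solution in $L^2(\mu)$, and a {\it
continuous eigenvalue} when it has a nonzero continuous solution.

\subsection{Partitions and towers}

We keep the notation of \cite{BDM1}; the formalism goes back to \cite{HPS}.
For $n\in\NN$ let
$$
\P(n)=\{T^{-j}B_k(n);\ 1\leq k\leq C(n),\ 0\leq j<h_k(n)\}
$$
be a partition of $X$ into nonempty clopen sets, with $\P(0)=\{X\}$. For fixed
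$k$, the sets $T^{-j}B_k(n)$ with $0\leq j<h_k(n)$ are the {\it stages} of a
{\it tower} $\T_k(n)$ of {\it height} $h_k(n)$. The {\it roof} of $\P(n)$ is
$B(n)=\bigcup_k B_k(n)$. We assume the following for all $n\in\NN$.

\medskip

\noindent{\bf (KR1)} $B(n+1)\subseteq B(n)$.

\noindent{\bf (KR2)} $\P(n+1)$ refines $\P(n)$.

\noindent{\bf (KR3)} The roofs have exactly one common point, denoted $x_*$.

\noindent{\bf (KR4)} The partitions generate the topology of $X$.

\noindent{\bf (KR5)} Every tower of $\P(n+1)$ has a stage inside each
$B_k(n)$.

\noindent{\bf (KR6)} $B(n+1)\subseteq B_1(n)$.

\medskip

The $(l,k)$ entry of $M(n)$ counts the stages of $\T_l(n)$ that lie in
$B_k(n-1)$. The column vector $H(n)$ of the heights $h_k(n)$ satisfies
$H(n)=M(n)H(n-1)$ (see Lemma \ref{stack}), so that $H(n)=P(n)H(1)$.

The partitions $\P(n)$ and $T^{-1}\P(n)$ share the atoms $T^{-j}B_k(n)$ with
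$0<j<h_k(n)$. Their remaining atoms must cover the same set, which gives two
partitions of the roof:
\begin{equation}
\label{roof}
B(n)=\bigsqcup_k B_k(n)=\bigsqcup_k T^{-h_k(n)}B_k(n).
\end{equation}
Both necessity proofs rely on this identity.

\subsection{Linearly recurrent systems}

\begin{defi}
The system is {\it linearly recurrent} with constant $L$ when it has partitions
as above which also satisfy

\smallskip
\noindent{\bf (LR)} $h_l(n+1)\leq L\,h_k(n)$ for all $n$, $k$ and $l$.
\end{defi}

Such a system has only one invariant probability measure \cite{CDHM}. We do not
need this fact, since our proofs apply to any invariant probability measure
$\mu$. By {\bf (KR5)}, $\mu(B_k(n))\geq\mu(B(n+1))$. Also
$\sum_l h_l(n+1)\mu(B_l(n+1))=1$. Hence {\bf (LR)}, applied twice, gives for
$n\geq 1$
\begin{equation}
\label{mass}
\mu(B_k(n))\geq\frac{1}{\max_l h_l(n+1)}\geq\frac{1}{L^2h_1(n-1)} .
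\end{equation}

From now on $\lambda=\exp(2i\pi\alpha)$ is fixed and, unless otherwise stated,
{\bf (LR)} holds. Put
$$
\eps_n=\max_k|\lambda^{h_k(n)}-1| .
$$
Since $4\vvert\alpha H(n)\vvert\leq\eps_n\leq 2\pi\vvert\alpha H(n)\vvert$, the
two conditions in Theorem \ref{main} amount to $\sum\eps_n^2<\infty$ and
$\sum\eps_n<\infty$.

\section{Polygons associated to a linearly recurrent system}

\subsection{Entrance times and stacking of the towers}

Let $r_n$ be the first entrance time to $B(n)$, which equals $j$ on the stage
$T^{-j}B_k(n)$. The continuous function $u_n=\lambda^{-r_n}$ satisfies
\begin{equation}
\label{almost}
u_n(Tx)=\lambda u_n(x)\quad\text{for } x\notin B(n).
\end{equation}
The following standard lemma says that each tower of level $n+1$ is a stack of
slices of towers of level $n$, with a slice of the first tower on top.

\begin{lemma}
\label{stack}
Given $n$ and $l$, there are indices $k_1=1,k_2,\dots,k_s$ such that the
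integers $t_i=\sum_{p<i}h_{k_p}(n)$ satisfy $t_{s+1}=h_l(n+1)$ and
$$
T^{-t_i}B_l(n+1)\subseteq B_{k_i}(n)\qquad(1\leq i\leq s).
$$
\end{lemma}

\begin{proof}
Write $B=B_l(n+1)$ and $h=h_l(n+1)$. The inclusion for $i=1$ is {\bf (KR6)}.
Suppose it holds for some $i$ with $t_i<h$. Then $T^{-t}B$ is disjoint from
$B(n)$ for $t_i<t<t_{i+1}$, and $T^{-t_{i+1}}B\subseteq B(n)$ by \eqref{roof}.
Since $T^{-h}B\subseteq B(n+1)\subseteq B(n)$, we have $t_{i+1}\leq h$. If
equality holds we stop. Otherwise $T^{-t_{i+1}}B$ is an atom of $\P(n+1)$, so
by {\bf (KR2)} it lies in a single set $B_{k_{i+1}}(n)$, and we continue.
\end{proof}

The $i$-th {\it slice} of $\T_l(n+1)$ consists of the stages
$$
T^{-t_i-j}B_l(n+1)\subseteq T^{-j}B_{k_i}(n),\qquad 0\leq j<h_{k_i}(n).
$$
On this slice $r_{n+1}-r_n=t_i$. By {\bf (LR)}, each slice contains a
proportion at least $1/L$ of the stages of the tower. Thus $s\leq L$, and each
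$t_i$ is a sum of at most $L$ heights of level $n$. It follows that
\begin{equation}
\label{step}
|\lambda^{t_i}-1|\leq L\eps_n
\qquad\text{and}\qquad
\Vert u_{n+1}-u_n\Vert_\infty\leq L\eps_n .
\end{equation}

\subsection{Averages over the towers}

We write $\conv W$ for the convex hull of a set $W\subseteq\CC$. It has the
same diameter as $W$.

\begin{lemma}
\label{chord}
Let $W\subseteq\CC$ have diameter at most $e$, and suppose $|w|\geq\rho\geq0$
for all $w\in W$. Then $|z|^2\geq\rho^2-e^2$ for all $z\in\conv W$.
\end{lemma}

\begin{proof}
Fix $a\in W$. The function $z\mapsto|z|^2-|z-a|^2$ is affine over $\RR$. It is
at least $\rho^2-e^2$ on $W$, hence also on $\conv W$.
\end{proof}

\begin{prop}
\label{polygon}
For all $n\geq m$,
$$
\Bigl|\int\lambda^{r_n-r_m}\,d\mu\Bigr|^2\geq 1-4L^4\sum_{j\geq m}\eps_j^2 .
$$
\end{prop}

\begin{proof}
Fix $m$. For $n\geq m$ the function $\lambda^{r_n-r_m}$ is constant on each
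stage of $\T_k(n)$. Let $z_k(n)$ be the arithmetic mean of these $h_k(n)$
values, and consider the polygon
$$
K_n=\conv\{z_k(n);\ 1\leq k\leq C(n)\}.
$$
It lies in the closed unit disc, and it contains
$$
\int\lambda^{r_n-r_m}\,d\mu=\sum_k\mu(\T_k(n))\,z_k(n).
$$
Let $d_n$ be the diameter of $K_n$ and $\rho_n$ its distance to $0$. We have to
bound $\rho_n$ from below. Since $K_m=\{1\}$, we have $d_m=0$ and $\rho_m=1$.

Averaging slice by slice gives, in the notation of Lemma \ref{stack},
\begin{equation}
\label{recursion}
z_l(n+1)=\sum_{i=1}^s\frac{h_{k_i}(n)}{h_l(n+1)}\,\lambda^{t_i}z_{k_i}(n).
\end{equation}
By \eqref{step}, this is a convex combination of points of
$$
W_n=\{\omega z;\ z\in K_n,\ |\omega|=1,\ |\omega-1|\leq L\eps_n\}.
$$
The points of $W_n$ have modulus at least $\rho_n$, and the diameter of $W_n$
is at most $e_n=d_n+2L\eps_n$. So Lemma \ref{chord} gives
\begin{equation}
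\label{loss}
\rho_{n+1}^2\geq\rho_n^2-e_n^2 .
\end{equation}

Whatever $l$ is, the first point in the combination \eqref{recursion} is
$z_1(n)$, and its weight is at least $1/L$. Therefore
$$
K_{n+1}\subseteq\tfrac1L\,z_1(n)+\bigl(1-\tfrac1L\bigr)\conv W_n ,
$$
and so $d_{n+1}\leq(1-1/L)e_n$. In terms of $e_n$, we have
$$
e_m=2L\eps_m,\qquad e_{n+1}\leq\bigl(1-\tfrac1L\bigr)e_n+2L\eps_{n+1}.
$$
By the triangle inequality in $\ell^2$, the number
$S=\bigl(\sum_{j=m}^ne_j^2\bigr)^{1/2}$ satisfies
$$
S\leq\bigl(1-\tfrac1L\bigr)S+2L\Bigl(\sum_{j=m}^n\eps_j^2\Bigr)^{1/2}.
$$
Thus $S^2\leq 4L^4\sum_{j\geq m}\eps_j^2$. Summing \eqref{loss} yields
$\rho_n^2\geq 1-S^2$, as required.
\end{proof}

\section{Measurable eigenvalues}

In this section we prove part (1) of Theorem \ref{main}.

\subsection{The condition is sufficient}

Suppose $\sum\eps_n^2<\infty$. By Proposition \ref{polygon}, we can fix $m$
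such that
$$
|\langle u_m,u_n\rangle|=\Bigl|\int\lambda^{r_n-r_m}\,d\mu\Bigr|\geq\frac12
\qquad\text{for all }n\geq m .
$$
The $u_n$ are unit vectors of $L^2(\mu)$, so a subsequence converges weakly to
some $f$. Then $|\langle u_m,f\rangle|\geq1/2$, so $f\neq0$. By \eqref{almost},
{\bf (KR1)} and {\bf (KR3)},
$$
\Vert u_n\circ T-\lambda u_n\Vert_2^2\leq4\mu(B(n))\longrightarrow
4\mu(\{x_*\})=0 .
$$
Composition with $T$ is weakly continuous, so $f\circ T=\lambda f$. \qed

\subsection{The condition is necessary}

Suppose $f\circ T=\lambda f$ with $\Vert f\Vert_2=1$. Put
$f_n=\EE_\mu(f|\P(n))$ and $\delta_n=\Vert f_n-f_{n-1}\Vert_2$. By {\bf (KR2)}
and {\bf (KR4)}, the $f_n$ are the orthogonal projections of $f$ on increasing
subspaces whose union is dense. Hence $\Vert f_n\Vert_2\to1$ and
$\sum\delta_n^2\leq1$. It is enough to show that $\eps_n\leq4L\delta_n$ for
large $n$.

Fix $n\geq1$ and abbreviate $h_k=h_k(n)$ and $\mu_k=\mu(B_k(n))$. Let $c_k$ be
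the mean of $f$ on $B_k(n)$, and $b$ its mean on $B_1(n-1)$. For every
$j\in\ZZ$, the mean of $f$ on $T^{-j}B_k(n)$ is $\lambda^{-j}c_k$, and its mean
on $T^{-j}B_1(n-1)$ is $\lambda^{-j}b$. The top slice of $\T_k(n)$ has
$h_1(n-1)$ stages and lies in $\T_1(n-1)$, so $|f_n-f_{n-1}|=|c_k-b|$ on it.
Integrating over the top slices, we get
\begin{equation}
\label{top}
\sum_k\mu_k|c_k-b|^2\leq\frac{\delta_n^2}{h_1(n-1)} .
\end{equation}

Now compute $\int_{B(n)}f\,d\mu$ with each of the two partitions in
\eqref{roof}:
$$
\sum_k\mu_kc_k=\sum_k\mu_k\lambda^{-h_k}c_k .
$$
Since also $|\lambda^{-h_k}c_k|=|c_k|$, expanding the squares shows that
\begin{equation}
\label{same}
\sum_k\mu_k|\lambda^{-h_k}c_k-b|^2=\sum_k\mu_k|c_k-b|^2 .
\end{equation}
From \eqref{top}, \eqref{same} and \eqref{mass} we obtain, for every $k$,
$$
|c_k-b|\leq L\delta_n\qquad\text{and}\qquad
|c_k-\lambda^{h_k}b|\leq L\delta_n .
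$$
Therefore $|b|\,\eps_n\leq2L\delta_n$. Finally,
$\Vert f_n\Vert_2\leq\max_k|c_k|\leq|b|+L\delta_n$, so $|b|\geq1/2$ once $n$ is
large. This gives $\eps_n\leq4L\delta_n$. \qed

\section{Continuous eigenvalues}

\subsection{A necessary condition for minimal Cantor systems}

Condition {\bf (LR)} plays no role in this subsection. We normalize the length
of the unit circle to be $1$, and we use the following fact.

\medskip

\noindent$(*)$ {\it If a closed arc $I$ of length $a<1/2$ meets
$\exp(2i\pi\theta)I$, then the intersection is an arc of length
$a-\vvert\theta\vvert$.}

\medskip

To check it, work in $\RR/\ZZ$ with $I=[0,a]$ and $|\theta|\leq1/2$. For
$p\in\ZZ$, the real intervals $[0,a]$ and $[\theta+p,\theta+p+a]$ meet only if
$|\theta+p|\leq a$. This forces $p=0$, and the overlap then has length
$a-|\theta|$.

\begin{prop}
\label{arcs}
Let $f$ be a continuous function of modulus $1$ with $f\circ T=\lambda f$. Let
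$I_n$ be a shortest closed arc containing $f(B(n))$, and let $a_n$ be its
length. If $a_n<1/2$, then
$$
\vvert\alpha H(n)\vvert\leq a_n-a_{n+2}.
$$
\end{prop}

\begin{proof}
Fix $k$. By \eqref{roof}, both $B_k(n)$ and $T^{-h_k(n)}B_k(n)$ lie in $B(n)$,
so
$$
f(B_k(n))\subseteq I_n\cap\lambda^{h_k(n)}I_n .
$$
By $(*)$, the right-hand side is an arc of length
$a_n-\vvert\alpha h_k(n)\vvert$. On the other hand, {\bf (KR6)} and {\bf (KR5)}
give an integer $j$ with
$$
T^{-j}B(n+2)\subseteq T^{-j}B_1(n+1)\subseteq B_k(n).
$$
So this arc contains $\lambda^{-j}f(B(n+2))$, and its length is at least
$a_{n+2}$.
\end{proof}

\subsection{The linearly recurrent case}

We now prove part (2) of Theorem \ref{main}.

Suppose $\lambda$ has a continuous eigenfunction $f$. By minimality $|f|$ is
constant, and we may take $|f|=1$. The compact sets $B(n)$ decrease to
$\{x_*\}$, so $a_n\to0$. Choose $m$ such that $a_n<1/2$ for all $n\geq m$. The
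bounds of Proposition \ref{arcs} telescope, and
$$
\sum_{n\geq m}\vvert\alpha H(n)\vvert\leq a_m+a_{m+1}<\infty .
$$

Conversely, suppose $\sum\eps_n<\infty$. By \eqref{step}, the functions $u_n$
converge uniformly to a continuous function $f$ of modulus $1$. A point
$x\neq x_*$ lies outside $B(n)$ for all large $n$, so \eqref{almost} gives
$f(Tx)=\lambda f(x)$. Since $x_*$ is not isolated, this also holds at $x_*$.
The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
The same argument gives the criterion of Durand, Frank and Maass
\cite[Theorem 2]{DFM}: under {\bf (KR1)}--{\bf (KR6)} alone, $\lambda$ is a
continuous eigenvalue if and only if
$$
\sum_n\max_{x\in X}\vvert\alpha(r_{n+1}(x)-r_n(x))\vvert<\infty .
$$
Sufficiency follows as above from the uniform convergence of $u_n$. For
necessity, let $t$ be a value of $r_{n+1}-r_n$ on $\T_l(n+1)$. By Lemma
\ref{stack}, which does not use {\bf (LR)}, both $B_l(n+1)$ and
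$T^{-t}B_l(n+1)$ lie in $B(n)$. Hence
$f(B_l(n+1))\subseteq I_n\cap\lambda^tI_n$. As $B_l(n+1)$ contains an iterate
of $B(n+3)$, we get $\vvert\alpha t\vvert\leq a_n-a_{n+3}$ for large $n$, and
these bounds telescope too.
\end{remark}

\end{document}
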